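\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\mi}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof of well-posedness for the\\ Hamiltonian Vlasov-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Neiss's local well-posedness theorem for the Hamiltonian Vlasov-Poisson system in $d\geq3$ dimensions. One contraction for the force and the phase force treats all initial data with integrable local supremum, without approximation of the data and without logarithmic potential estimates. Uniqueness is proved among solutions with bounded phase force. This condition is used, but not stated, in the original work, and an appendix shows that uniqueness is false without it. We also recover the criterion that a bounded force prevents blow-up.
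\end{abstract}

\section{Overview and motivation}

The Vlasov-Poisson system governs the phase space density $f$ of a cloud of particles in Newtonian interaction. Fr\"ohlich, Knowles, and Schwarz \cite[Sec.2]{fks} observed that Vlasov dynamics becomes Hamiltonian for the standard symplectic form on $L^2$ if one writes $f=|\alpha|^2$ with complex $\alpha$. The equation for $\alpha$ contains the usual force $F$ and a second field $K$, which rotates the phase and depends on a derivative of $\alpha$.

Neiss \cite{neiss} generalized this construction and proved local well-posedness for the Newtonian kernel in every dimension $d\geq3$; see also the thesis \cite{thesis}. Neiss and Pickl \cite{neisspickl} later treated regular potentials by a similar iteration. We know of no other approach to the Newtonian case.

The proof in \cite{neiss} extends the classical scheme for Vlasov-Poisson \cite{batt,horst,rein}. Iterates are built for compactly supported data and bounded through a chain of Gronwall arguments, two of which rest on a logarithmic estimate for second derivatives of the potential. The limit is then shown to be differentiable, and a second limit removes the support condition. \\

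\noindent We replace all of this by one application of Banach's fixed point theorem. From \cite{neiss} we keep the transport formula, the comparison with free flow, the averaging bound for velocity integrals, and the integrations by parts in the phase density. Each takes a few lines and is proved again below. Contracting in a weak norm on a ball of a stronger norm is a standard device, see Kato \cite{kato}.

One point in the statement needs a correction. The solutions of \cite[Def.3.5]{neiss} have bounded $F$, but no bound on $K$ is listed. The uniqueness argument \cite[Cor.3.11, 3.12]{neiss} applies Gronwall's lemma to the suprema of $K$, $\nabla F$, and $\nabla K$, and so presupposes that they are finite. We need only the first of these bounds. It cannot be removed: Appendix \ref{app} gives, in every dimension $d\geq3$, a second solution with unbounded $K$. The appendix plays no role in the proof of the theorem.

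\section{Conceptual outline}

\subsection{The equation and its characteristics}
\label{sec:char}

Let $d\geq3$ and $z=(x,v)\in\R^{2d}$. The Newtonian potential $\Gamma$ is a fixed non-zero real multiple of $|x|^{2-d}$. The \textbf{Hamiltonian Vlasov-Poisson equation} is
\begin{equation}
\label{eq:hvp}
\partial_t\alpha+v\cdot\nabla_x\alpha+F\cdot\nabla_v\alpha=K\alpha,
\end{equation}
where the \textbf{force} $F$ and the scalar \textbf{phase force} $K$ are given by
\begin{equation}
\label{eq:tuple}
\rho=\int|\alpha|^2\dd v,\quad F=-\nabla\Gamma*\rho,\qquad
\varphi=\int\bar\alpha\,\nabla_v\alpha\dd v,\quad K=-\nabla\Gamma*\varphi .
\end{equation}
We abbreviate $G[\alpha]\equiv(F,K)$.

Suppose for the moment that $G=(F,K)$ is prescribed, that $G$ and $\nabla_xG$ are continuous in $(t,x)$, and that $F$ is real and bounded. The solution $Z=(X,V)(s,t,z)$ of
\[
\partial_sX=V,\qquad \partial_sV=F(s,X),\qquad Z(t,t,z)=z
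\]
then exists on the whole time interval and is $C^1$ \cite[Ch.V]{hartman}. Along these curves \eqref{eq:hvp} is a linear ODE. Hence its only $C^1$ solution with datum $a\in C^1$ is
\begin{equation}
\label{eq:transport}
\alpha(t,z)=a(Z(0,t,z))\,e^{\Theta(t,z)},\qquad
\Theta(t,z)\equiv\int_0^tK(s,X(s,t,z))\dd s .
\end{equation}
Integrating the characteristic system gives
\begin{equation}
\label{eq:free}
|Z(0,t,z)-(x-tv,v)|\leq(1+t)\,t\norm F_\infty .
\end{equation}
Let $J(t)\equiv\int_0^t(1+\norm{\nabla F(s)}_\infty)\dd s$, and let $\tilde Z$ belong to a second force $\tilde F$. For $0\leq s\leq t$, Gronwall's lemma gives the usual bounds
\begin{equation}
\label{eq:flow}
|\nabla_zZ(s,t,z)|\leq e^{J(t)},\qquad
|Z-\tilde Z|(s,t,z)\leq e^{J(t)}\int_0^t\|F-\tilde F\|_\infty\dd\tau .
\end{equation}
No derivative of $\tilde F$ enters here.

\subsection{Guideline: one contraction for both fields}

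We seek a fixed point of the map $G\mapsto\alpha\mapsto G[\alpha]$ defined by \eqref{eq:transport} and \eqref{eq:tuple}. The time of existence may depend on first derivatives of the datum, so we let a derivative of $G[\alpha]$ fall on the densities instead of the kernel. Each of $\rho,\varphi,\nabla\rho,\nabla\varphi$ is a velocity integral of products of two factors taken from $\alpha$ and $\nabla_z\alpha$. Thus one bilinear estimate controls $F,K,\nabla F,\nabla K$ at the same time. Convolution with $\nabla\Gamma$ also makes them H\"older continuous. H\"older balls are closed under uniform limits, so the fixed point is automatically differentiable.

\section{The Hamiltonian Vlasov-Poisson system}

The following two definitions are those of \cite{neiss}.

\begin{defn}[Solution]
\label{def:solution}
Let $I$ be an interval with minimum $0$. A \textbf{solution} on $I$ is a function $\alpha\in C^1(I\times\R^{2d};\mathbb C)$ for which the integrals \eqref{eq:tuple} converge absolutely at each time, $F,\nabla F,K,\nabla K$ are continuous in $(t,x)$, $F$ is bounded on compact time intervals, and \eqref{eq:hvp} holds.
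\end{defn}

\begin{defn}[Integrable local supremum]
Fix $\kappa\geq2d$. For a continuous function $a$ on $\R^{2d}$, put
\[
S_Ra(z)\equiv\sup_{|z'|\leq R}|a(z+z')|,\qquad
\norm a_\cA\equiv\sup_{R\geq0}\,(1+R)^{-\kappa/2}\norm{S_Ra}_{L^2}.
\]
The space $\cB=\cB^{1,\kappa,2}$ consists of those $a\in C^1$ for which $\norm a_\cB^2\equiv\norm a_\cA^2+\sum_j\|\partial_{z_j}a\|_\cA^2$ is finite.
\end{defn}

\subsection{Local existence and well-posedness}

Unless stated otherwise, constants $c,C>0$ depend only on $d$, $\kappa$, and $\Gamma$.

\begin{thm}[Local well-posedness]
\label{thm:main}
There are $c,C$ such that the following holds for all $M>0$, with $T\equiv\min\{1,cM^{-2}\}$.
\begin{enumerate}[label=(\roman*)]
\item Every datum $\mathring\alpha\in\cB$ with $\norm{\mathring\alpha}_\cB\leq M$ has a solution $\alpha$ on $[0,T]$ with bounded $F,K$ and with $\norm{\alpha(t)}_\cB\leq CM$.
\item Any two of these solutions satisfy $\norm{\alpha_1(t)-\alpha_2(t)}_\cA\leq C\norm{\mathring\alpha_1-\mathring\alpha_2}_\cA$.
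\item Let $\tilde\alpha$ be any solution on $[0,T']$, $T'\leq T$, with datum $\mathring\alpha$. Then $|\tilde\alpha|=|\alpha|$. If its phase force $\tilde K$ is bounded, or merely bounded on the set $\{\rho>0\}$, then $\tilde\alpha=\alpha$.
\end{enumerate}
\end{thm}

\begin{rmk}
This is \cite[Thm.3.3 and Prop.3.14]{neiss}, with the condition on $\tilde K$ made explicit. The condition is automatic if $\mathring\alpha$ has compact support, because $\{\rho>0\}$ is then bounded. By Lemma \ref{lem:fields}, it is also automatic if $\tilde\alpha(t)$ stays bounded in $\cB$.
\end{rmk}

\noindent The proof uses three lemmata. We write $\norm g_Y\equiv\norm g_{L^1}+\norm g_{L^\infty}$ for functions of $x$. The norm of $C^{0,1/2}$ is the supremum plus the H\"older seminorm, and $\norm g_{C^{1,1/2}}\equiv\norm g_\infty+\norm{\nabla g}_{C^{0,1/2}}$.

\begin{lem}[Inequalities]
For continuous $a,b$ and $r,t\geq0$,
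\begin{align}
\label{eq:bilinear}
\norm{\textstyle\int|ab|\dd v}_Y&\leq C\norm a_\cA\norm b_\cA,\\
\label{eq:kernel}
\norm{\nabla\Gamma*g}_{C^{0,1/2}}&\leq C\norm g_Y,\\
\label{eq:shear}
\norm{(S_ra)(x-tv,v)}_\cA&\leq(1+t+r)^{\kappa/2}\norm a_\cA .
\end{align}
\end{lem}
\begin{proof}
The $L^1$ part of \eqref{eq:bilinear} is the Cauchy-Schwarz inequality. For the $L^\infty$ part, first average $|ab|(x,v)\leq(S_1a\,S_1b)(y,v)$ over $|y-x|\leq1$.

For \eqref{eq:kernel}, we use $|\nabla\Gamma(y)|\leq C|y|^{1-d}$ and
\[
|\nabla\Gamma(y+h)-\nabla\Gamma(y)|\leq C|h|^{1/2}\bigl(|y|^{1/2-d}+|y+h|^{1/2-d}\bigr).
\]
The latter follows from the mean value theorem if $2|h|\leq\min\{|y|,|y+h|\}$, and from the triangle inequality otherwise. Both $|y|^{1-d}$ and $|y|^{1/2-d}$ are integrable on the unit ball and bounded outside it.

Finally, $S_R$ of the function in \eqref{eq:shear} is at most $(S_{(1+t)R+r}\,a)(x-tv,v)$. The shear preserves volume, and $1+(1+t)R+r\leq(1+t+r)(1+R)$.
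\end{proof}

\begin{lem}[Fields]
\label{lem:fields}
For $a,b\in\cB$, the field $G[a]$ takes values in $\R^d\times\mi\R$, and
\[
\norm{G[a]}_{C^{1,1/2}}\leq C\norm a_\cB^2,\qquad
\norm{G[a]-G[b]}_\infty\leq C(\norm a_\cB+\norm b_\cB)\norm{a-b}_\cA .
\]
\end{lem}
\begin{proof}
For test functions, integration by parts in $v$ gives $\Re\varphi[a]=0$ and
\begin{gather}
\label{eq:derivatives}
\partial_{x_j}\rho[a]=2\Re\int\bar a\,\partial_{x_j}a\dd v,\qquad
\partial_{x_j}\varphi[a]=2\mi\,\Im\int\partial_{x_j}\bar a\,\nabla_va\dd v,\\
\nonumber
\varphi[a]-\varphi[b]=\int\bigl((\bar a-\bar b)\nabla_va-(a-b)\nabla_v\bar b\bigr)\dd v .
\end{gather}
All terms are continuous from $H^1(\R^{2d})$ into distributions, so the identities hold on $\cB\subset H^1$. Also $|\rho[a]-\rho[b]|\leq\int(|a|+|b|)|a-b|\dd v$. Now apply \eqref{eq:bilinear} and \eqref{eq:kernel} to $G[a]$, to $\partial_{x_j}G[a]=-\nabla\Gamma*\partial_{x_j}(\rho,\varphi)$, and to $G[a]-G[b]$.
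\end{proof}

\noindent Given $L>0$ and $0<T\leq\min\{1,1/L\}$, let
\[
\cG\equiv\bigl\{G\in C([0,T]\times\R^d;\R^d\times\mi\R):\ \norm{G(t)}_{C^{1,1/2}}\leq L\text{ for all }t\bigr\}.
\]
Comparison with a difference quotient of step $h>0$ shows $\norm{\partial_jg}_\infty\leq2\norm g_\infty/h+h^{1/2}\norm g_{C^{1,1/2}}$. On a ball of $C^{1,1/2}$, uniform convergence therefore implies uniform convergence of gradients. Hence $\cG$ is complete in the supremum metric, and $\nabla_xG$ is continuous in $(t,x)$ for every $G\in\cG$.

\begin{lem}[Transport]
\label{lem:transport}
Let $\alpha,\tilde\alpha$ be given by \eqref{eq:transport} for fields $G,\tilde G\in\cG$ and data $a,\tilde a\in\cB$. Then $t\mapsto\alpha(t)$ is continuous for $\norm\cdot_\cA$, and, with $C$ independent of $L$ and $T$,
\[
\norm{\alpha(t)}_\cB\leq C\norm a_\cB,\qquad
\norm{\alpha(t)-\tilde\alpha(t)}_\cA\leq C\norm{a-\tilde a}_\cA+CT\norm a_\cB\|G-\tilde G\|_\infty .
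\]
\end{lem}
\begin{proof}
We have $J\leq2$ and $T\norm{\nabla K}_\infty\leq1$. So \eqref{eq:flow} gives
\[
|\nabla_zZ|+|\nabla_z\Theta|\leq C,\qquad |Z-\tilde Z|+|\Theta-\tilde\Theta|\leq CT\|G-\tilde G\|_\infty .
\]
By \eqref{eq:free}, the segment from $Z(0,t,z)$ to $\tilde Z(0,t,z)$ lies within distance $2$ of $(x-tv,v)$. Put $w\equiv|a|+|\nabla a|$. Since $\Theta$ and $\tilde\Theta$ are imaginary,
\[
|\alpha|+|\nabla_z\alpha|\leq C\,S_2w,\qquad
|\alpha-\tilde\alpha|\leq S_2(a-\tilde a)+CT\|G-\tilde G\|_\infty\,S_2w,
\]
with the right-hand sides evaluated at $(x-tv,v)$. Both estimates follow from \eqref{eq:shear}.

A ball of radius $R$ is covered by $C(1+R)^{2d}$ unit balls, whence $\norm b_\cA\leq C\norm{S_1b}_{L^2}$ for every $b$. As $s\to t$, the function $S_1(\alpha(s)-\alpha(t))$ tends to zero locally uniformly. Its $L^2$ norm on $\{|z|>R\}$ is at most $C\norm{S_4w}_{L^2(|z|>R/2)}$, which is small for large $R$. This proves continuity.
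\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{(i) Existence.} For $\norm a_\cB\leq M$ and $G\in\cG$, define $\Phi_a(G)(t)\equiv G[\alpha(t)]$ with $\alpha$ from \eqref{eq:transport}. By Lemmata \ref{lem:fields} and \ref{lem:transport}, this field is continuous in $(t,x)$, and
\begin{align*}
\norm{\Phi_a(G)(t)}_{C^{1,1/2}}&\leq C_1M^2,\\
\|\Phi_a(G)-\Phi_{\tilde a}(\tilde G)\|_\infty&\leq C_1M\norm{a-\tilde a}_\cA+C_1M^2T\|G-\tilde G\|_\infty,
\end{align*}
where $C_1$ does not depend on $L,T,M$. Choose $L=C_1M^2$ and $T=\min\{1,1/(2L)\}$. Then $\Phi_{\mathring\alpha}$ maps $\cG$ into itself and contracts by the factor $\frac12$. For its fixed point, \eqref{eq:transport} is a solution with the asserted bounds. \\

\noindent\textbf{(ii) Dependence on the datum.} For two fixed points, the last inequality gives $\norm{G_1-G_2}_\infty\leq2C_1M\norm{\mathring\alpha_1-\mathring\alpha_2}_\cA$. Insert this into Lemma \ref{lem:transport}. \\

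\noindent\textbf{(iii) Uniqueness.} We use twice that $\int\nabla_vg\dd v=0$ if $g$ and $\nabla_vg$ are integrable in $v$. With $g=|\tilde\alpha|^2$, this shows that $\tilde\varphi$, and hence $\tilde K$, is imaginary. Thus $|\tilde\alpha|=|\mathring\alpha(\tilde Z(0,t,\cdot))|$ by \eqref{eq:transport}. For $r\equiv2+2\|\tilde F\|_\infty$, \eqref{eq:free} and \eqref{eq:flow} yield
\[
\bigl||\alpha|^2-|\tilde\alpha|^2\bigr|\leq C\,\bigl(S_r\mathring\alpha\;S_r\nabla\mathring\alpha\bigr)(x-tv,v)\int_0^t\|F-\tilde F\|_\infty\dd s .
\]
By \eqref{eq:bilinear}--\eqref{eq:shear}, $\|F(t)-\tilde F(t)\|_\infty\leq C_rM^2\int_0^t\|F-\tilde F\|_\infty\dd s$. Gronwall's lemma gives $\tilde F=F$. Consequently
\[
\tilde\alpha=\alpha e^{\vartheta},\qquad \vartheta(t,z)\equiv\int_0^t(\tilde K-K)(s,X(s,t,z))\dd s\in\mi\R ,
\]
and in particular $|\tilde\alpha|=|\alpha|$.

Now assume that $\mu(t)\equiv\sup\{|\tilde K-K|(s,x):s\leq t,\ \rho(s,x)>0\}$ is finite. Since $f\equiv|\alpha|^2$ is constant along characteristics, $|\vartheta|\leq\int_0^t\mu$ wherever $f>0$. Elsewhere $f$ and $\nabla_vf$ vanish. Moreover $f\nabla_v\vartheta=\bar{\tilde\alpha}\nabla_v\tilde\alpha-\bar\alpha\nabla_v\alpha$ is integrable in $v$. So we may take $g=f\vartheta$ and find
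\[
\tilde\varphi-\varphi=\int f\,\nabla_v\vartheta\dd v=-\int\vartheta\,\nabla_vf\dd v .
\]
By \eqref{eq:bilinear} and \eqref{eq:kernel}, $\mu(t)\leq CM^2\int_0^t\mu$. Hence $\mu=0$ and $\tilde\alpha=\alpha$.
\end{proof}

\subsection{Global existence}

The global results of \cite{neiss} reuse bounds from the iteration that we have dropped. The criterion behind them, \cite[Prop.3.18(i)]{neiss}, also has a short direct proof. Only here does the classical logarithmic estimate \cite{batt,rein} appear, and only for $F$.

\begin{prop}[Globality criterion]
Let $\alpha$ be a solution on $[0,T_*)$, $T_*<\infty$, which is bounded in $\cB$ on compact subintervals. If $F$ is bounded on $[0,T_*)\times\R^d$, then $\alpha$ extends beyond $T_*$.
\end{prop}
\begin{proof}
By Theorem \ref{thm:main}, it suffices to bound $\norm{\alpha(t)}_\cB$. Constants may now depend on $T_*$, $\norm F_\infty$, and the datum. Write $\alpha=\beta e^\Theta$ as in \eqref{eq:transport}. By \eqref{eq:free}, \eqref{eq:flow}, and \eqref{eq:shear}, we have $\norm\beta_\cA\leq C$ and $\norm\beta_\cB\leq Ce^J$. Hence $\norm\rho_Y\leq C$ and $\norm{\nabla\rho}_\infty\leq Ce^J$.

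Split $\nabla\Gamma$ by a smooth cutoff at radius $r\leq1$. Differentiating $\rho$ in the inner part and the kernel in the outer part gives
\[
\norm{\nabla F}_\infty\leq Cr\norm{\nabla\rho}_\infty+C(1+|\ln r|)\norm\rho_Y .
\]
The choice $r=e^{-J}$ yields $J'\leq C(1+J)$. So $J$ and $\norm\beta_\cB$ are bounded.

Now insert $\beta e^\Theta$ into the formula \eqref{eq:derivatives} for $\nabla\varphi$. The term $-|\beta|^2\,\partial_{x_j}\Theta\,\nabla_v\Theta$ is real and drops out. Therefore
\[
\norm{\nabla K(t)}_\infty\leq C\bigl(1+\norm{\nabla_z\Theta(t)}_\infty\bigr)\leq C+C\int_0^t\norm{\nabla K}_\infty\dd s .
\]
Gronwall's lemma bounds $\nabla K$, hence $\nabla_z\Theta$ and $\norm\alpha_\cB$.
\end{proof}

\appendix

\section{Solutions with unbounded phase force}
\label{app}

This section shows that the condition on $\tilde K$ in Theorem \ref{thm:main}(iii) is needed.

\begin{prop}
For every $d\geq3$, there are two solutions on $[0,1]$ in the sense of Definition \ref{def:solution} that have the same datum in $\cB$ and differ at arbitrarily small times.
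\end{prop}

\noindent A phase perturbation is brought in from infinity by a chain of packets, each excited by the dipole field of the next. A related chain appears in the recent work of Huang, Wu, and Xiong \cite{hwx} on non-unique weak solutions of Vlasov-Poisson. In our case $|\alpha|^2$ is unique, and the problem for the phase is linear.

\begin{proof}
Indices $n,j$ start at a large integer $n_0$, on which no constant depends. \\

\noindent\textbf{(i) The first solution.} Put
\[
t_n=2^{-n},\qquad\delta_n=2^{-n^2},\qquad m_n=\delta_n^2,\qquad\lambda_n=2^{3^n}.
\]
Let $y_n=\lambda_ne_1$ for odd $n$ and $y_n=\lambda_ne_2$ for even $n$. Packet $n$ will follow the line
\[
q_n(t)\equiv m_n^{-1}e_3+y_n+\frac{t-t_n}{t_{n+1}}(y_n-y_{n+1}).
\]
On $[0,1]$ we have $\lambda_n/2\leq|q_n|\leq\lambda_n^4$, and $|q_n(t)|\geq\lambda_n^3$ for $t\geq2t_n$. Moreover,
\[
q_{n+1}(t)-q_n(t)=b_ne_3+(t-t_{n+1})(\dot q_{n+1}-\dot q_n),
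\]
where $b_n\equiv m_{n+1}^{-1}-m_n^{-1}$. The relative velocity is orthogonal to $e_3$ and has length $u_n=\lambda_n^{9+o(1)}$.

Let $\sigma$ be the rotation by $\pi/12$ in the $(e_1,e_2)$ plane, acting on both $x$ and $v$. Fix a real test function $\chi$ on the unit ball with $\int\chi^2=1$, and set
\[
\mathring\beta_n\equiv\delta_n\,\chi(x-q_n(0),v-\dot q_n),\qquad
\mathring\beta\equiv\sum_n\sum_{l=0}^{23}\mathring\beta_n\circ\sigma^l .
\]
The supports are disjoint and $\|\mathring\beta\|_\cB\leq C\delta_{n_0}$. Theorem \ref{thm:main} gives a solution $\beta$ on $[0,1]$ with $|F|,|\nabla F|\leq1$. By part (iii) of that theorem, $\beta=\bar\beta=\beta\circ\sigma$. So its phase force vanishes, and its flow $Z$ commutes with $\sigma$.

The packet $f_n\equiv\mathring\beta_n^2\circ Z(0,t)$ has mass $m_n$ and $C^1_z$ norm at most $Cm_n$. It is supported where $|x-q_n(t)|\leq3$ and $|v-\dot q_n|\leq3$. Let $\rho_n\equiv\int f_n\dd v$. \\

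\noindent\textbf{(ii) The linear problem.} Let $\cX_n$ be the Banach space of real functions $h(t,x)$ that are continuous together with $\nabla_xh$, are harmonic in $x$ for $|x-q_n(t)|>3$, and have finite norm
\[
\norm h_n\equiv\sup_{t,x}\bigl(|h|+(1+|x-q_n(t)|)^d|\nabla_xh|\bigr).
\]
For a real phase $\theta(t,z)$, continuous together with $\nabla_z\theta$, put $\psi_n\equiv\int f_n\nabla_v\theta\dd v$ and $\Lambda_n\theta\equiv-\nabla\Gamma*\psi_n$. Since $\partial_{x_i}\psi_n=\int(\partial_{x_i}f_n\nabla_v\theta-\partial_{x_i}\theta\,\nabla_vf_n)\dd v$,
\begin{equation}
\label{eq:response}
\norm{\psi_n}_\infty+\norm{\Lambda_n\theta}_n\leq Cm_n\sup_{\supp f_n}|\nabla_z\theta| .
\end{equation}
Taking $\theta$ linear in $v$ shows $|\nabla^2\Gamma*\rho_j|\leq Cm_j(1+|x-q_j|)^{-d}$. Packets with $j<n$ lie at least $1/(2m_n)$ below packet $n$ in the direction $e_3$, and the others have total mass $O(m_n)$. On $\supp f_n$ we therefore have $|\nabla F|\leq Cm_n$, and so
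\begin{equation}
\label{eq:almostfree}
\nabla_zX(s,t,z)=\bigl(\mathrm{id},(s-t)\,\mathrm{id}\bigr)+O(m_n).
\end{equation}
Finally, define
\[
Ph\equiv\sum_{l=0}^{23}(-1)^l\,h\circ\sigma^l,\qquad
\theta[k]\equiv\int_0^tk(s,X(s,t,z))\dd s,\qquad L_nh\equiv\Lambda_n\theta[Ph].
\]
We shall find a non-zero solution of $k_n=\sum_jL_nk_j$ with $k_n\in\cX_n$. \\

\noindent\textbf{(iii) Interaction bounds.} We claim that for $h\in\cX_j$
\begin{equation}
\label{eq:interaction}
\sup_{\supp f_n}|\nabla_z\theta[Ph]|\leq CI_{nj}\norm h_j,\qquad
I_{nj}\equiv\begin{cases}1,&j\leq n,\\ b_n^{1-d}/u_n,&j=n+1,\\ \lambda_j^{-6},&j\geq n+2.\end{cases}
\end{equation}
The first case is clear. In the second, the term $l=0$ of $Ph$ is handled by $\int_\R(b^2+u^2s^2)^{-d/2}\dd s=Cb^{1-d}/u$. For $l\neq0$, the line $\sigma^lq_{n+1}-q_n$ passes through $b_ne_3+\sigma^ly_{n+1}-y_{n+1}$. This point has length $O(\lambda_{n+1})$, and its component along $\sigma^ly_{n+1}$ is at least $(1-\cos\frac\pi{12})\lambda_{n+1}$. The line has speed $(1+o(1))u_n$ and makes an angle $\frac\pi2+o(1)$ with $\sigma^ly_{n+1}$. Its distance from the origin is thus at least $c\lambda_{n+1}$. Hence the terms $l\neq0$ contribute at most $Cm_nI_{n,n+1}\norm h_{n+1}$.

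In the third case, $Ph$ is harmonic for $|x|<\lambda_j/3$, and $(Ph)\circ\sigma=-Ph$. With $\zeta=x_1+\mi x_2$, a monomial $\zeta^p\bar\zeta^q$ changes sign under $\sigma$ only if $|p-q|\geq12$. So all Taylor terms of $Ph$ at $0$ of degree below $12$ vanish. The interior estimate $|\nabla^{12}Ph|\leq C\lambda_j^{-12}\norm h_j$ on $|x|\leq\lambda_j/4$ gives
\begin{equation}
\label{eq:screening}
|Ph|+|\nabla Ph|\leq C\lambda_j^{-6}\norm h_j\qquad\text{for }|x|\leq\lambda_j^{1/2}.
\end{equation}
This ball contains packet $n$, since $\lambda_j^{1/2}\geq\lambda_n^{9/2}$. \\

\noindent\textbf{(iv) One dipole excites the next.} Let $g_n\equiv(t-t_{n+1})_+\,\partial_3\Gamma*\rho_n$. This is $\Lambda_n$ of the phase $-(t-t_{n+1})_+v_3$, so $\norm{g_n}_n\leq Cm_n$. Put
\[
E(s)\equiv m_{n+1}t_{n+2}\,\nabla\partial_3\Gamma(q_n(s)-q_{n+1}(s)),\qquad s\in\R .
\]
For a unit vector $\omega\perp e_3$, the integral $\int_\R\partial_3\Gamma(x+s\omega)\dd s$ is a non-zero multiple of $x_3\,|x-(x\cdot\omega)\omega|^{1-d}$. The gradient of the latter function at $-b_ne_3$ is $(2-d)b_n^{1-d}e_3$. Hence
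\[
\int_\R E\dd s=\gamma_ne_3,\qquad|\gamma_n|=c\,m_{n+1}t_{n+2}I_{n,n+1}=\lambda_n^{-9+o(1)} .
\]
By scaling, $\int|E|\leq C|\gamma_n|$ and $\int|s-t_{n+1}||E|\leq C|\gamma_n|b_n/u_n\leq Cm_n|\gamma_n|$.

For $0\leq s\leq1$ and $|x-q_n(s)|\leq3$, the mean value theorem and $b_n\geq1/m_n$ give
\[
|\nabla g_{n+1}(s,x)-E(s)|\leq Cm_{n+1}\bigl(m_n+|s-t_{n+1}|\bigr)\,|q_{n+1}(s)-q_n(s)|^{-d}.
\]
The integral of the right-hand side is $O(m_{n+1}m_nI_{n,n+1})=O(\delta_n|\gamma_n|)$. By (iii), the rotated copies of $g_{n+1}$ contribute no more than this. With \eqref{eq:almostfree}, we find on $\supp f_n$, up to errors $O(\delta_n|\gamma_n|)$,
\begin{align*}
\nabla_x\theta[Pg_{n+1}]&=\int_0^tE\dd s,\\
\nabla_v\theta[Pg_{n+1}]&=-\int_0^t(t-s)E\dd s=-(t-t_{n+1})_+\gamma_ne_3 .
\end{align*}
The last step uses $|\mathbf 1_{s\geq0}(t-s)_+-(t-t_{n+1})_+|\leq|s-t_{n+1}|/t_{n+1}$. Subtract the phase $x\cdot\int_0^tE\dd s-\gamma_n(t-t_{n+1})_+v_3$ and apply \eqref{eq:response}. This gives
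\begin{equation}
\label{eq:relay}
\norm{L_ng_{n+1}-\gamma_ng_n}_n\leq Cm_n\delta_n|\gamma_n| .
\end{equation}

\noindent\textbf{(v) Correction to an exact solution.} Set $c_{n_0}=1$, $c_{n+1}=c_n/\gamma_n$, and $p_n\equiv m_n|c_n|$. Then $p_{n+1}\geq2p_n$ and $1\leq|c_n|\leq\prod_{j<n}\lambda_j^{10}\leq\lambda_n^5$. It follows that
\begin{equation}
\label{eq:sums}
\sum_{j\neq n+1}I_{nj}\,p_j\leq2p_n+\frac2{\lambda_{n+2}}\leq Cp_n,\qquad
m_nI_{n,n+1}\,p_{n+1}\leq C2^np_n .
\end{equation}
The ansatz $k_n=c_ng_n+h_n$ leads to
\[
h_n=\sum_jL_nh_j+r_n,\qquad r_n\equiv\sum_jc_jL_ng_j-c_ng_n .
\]
We solve this in the Banach space with norm $\sup_n\norm{h_n}_n/(\delta_np_n)$. By \eqref{eq:response} and \eqref{eq:interaction}, $L_n:\cX_j\to\cX_n$ has norm at most $Cm_nI_{nj}$. So \eqref{eq:relay} and \eqref{eq:sums} show that $(r_n)$ has norm at most $C$. Likewise, the operator $(h_n)\mapsto(\sum_jL_nh_j)$ has norm at most
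\[
C\sup_n\bigl(\delta_n+2^n\delta_{n+1}/\delta_n\bigr)\leq C2^{-n_0}\leq\tfrac12 .
\]
The Neumann series yields a solution with $\norm{k_n-c_ng_n}_n\leq C\delta_np_n$. In particular $\norm{k_n}_n\leq Cp_n\leq C\lambda_n^5$. \\

\noindent\textbf{(vi) The second solution.} By \eqref{eq:screening}, the series $k\equiv\sum_nPk_n$ and its gradient converge locally uniformly on $[0,1]\times\R^d$. Let $\theta\equiv\theta[k]$ and $\alpha\equiv\beta e^{\mi\theta}$. Then $\Lambda_n\theta=k_n$ and $\theta\circ\sigma=-\theta$. By Section \ref{sec:char}, $\alpha$ is $C^1$, has datum $\mathring\beta$, and solves \eqref{eq:hvp} with the prescribed fields $(F,\mi k)$. Its own force is $F$, because $|\alpha|=|\beta|$.

Its phase density $\mi\int\beta^2\nabla_v\theta\dd v$ consists of the functions $\mi\psi_n$ and their rotated copies with alternating signs. It vanishes at $t=0$. By \eqref{eq:response}, \eqref{eq:interaction}, and \eqref{eq:sums}, we have $|\psi_n|\leq C2^np_n\leq C\lambda_n^5$. For fixed $t>0$, almost all $n$ satisfy $|q_n(t)|\geq\lambda_n^3$, and $\sum_n\lambda_n^{5-3(d-1)}<\infty$. So the convolution defining the phase force of $\alpha$ converges absolutely, and it equals $\mi\sum_nP\Lambda_n\theta=\mi k$. Thus $\alpha$ is a solution.

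Finally, $r^d|\nabla g_n(t_n,re_3)|\to c\,m_nt_{n+1}$ as $r\to\infty$, and $\delta_n=o(t_{n+1})$. Hence $k_n(t_n)\neq0$ for all large $n$. Then $\Im(\bar\alpha\nabla_v\alpha)=\beta^2\nabla_v\theta$ does not vanish identically at time $t_n$, so $\alpha(t_n)\neq\beta(t_n)$.
\end{proof}

\end{document}
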